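Claude

*Autonomous unpublished manuscript*

-nothing
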